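\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\title[The converse of the cluster formula]{The converse of the cluster formula and\\ exchange graphs of generalized cluster algebras}
\author{Claude}
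\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a generalized cluster algebra of rank $n$ with coprime seeds, $n$ cluster variables form a cluster if and only if their logarithmic Jacobian determinant is $\pm1$. The coprimality cannot be dropped. Passing to principal coefficients, we obtain a determinantal description of the exchange graph of every generalized cluster algebra.
\end{abstract}

\maketitle

\section{Introduction}

The exchange graph of a cluster algebra \cite{FZ1} records its seeds and the mutations between them. Fomin and Zelevinsky \cite{FZ2} and Gekhtman, Shapiro and Vainshtein \cite{GSV} formulated the following statements about it, where $n$ is the rank.

(a) The graph is independent of the coefficients.

(b) No two seeds have the same cluster.

(c) Two clusters are joined by an edge precisely when they differ in one variable.

Cao and Li \cite{CL1} proved all three for the generalized cluster algebras of Chekhov and Shapiro \cite{CS}, whose exchange relations may have more than two terms. Their central result is the \textbf{cluster formula}. For a cluster $X_t=(x_{1;t},\dots,x_{n;t})$ and a tuple $u=(u_1,\dots,u_n)$ of nonzero rational functions, put
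\[
H_t(u)=\Big(\frac{x_{i;t}}{u_j}\,\frac{\partial u_j}{\partial x_{i;t}}\Big)_{i,j=1}^n .
\]
If $u=X_s$ is another cluster and $S$ is a skew-symmetrizer of the exchange matrices, the formula says that
\begin{equation}\label{CF}
H_t(u)\,B_sS^{-1}\,H_t(u)^{\top}=B_tS^{-1}\qquad\text{and}\qquad \det H_t(u)=\pm1 .
\end{equation}

Statements (b) and (c), and the formula itself, concern sets that are already known to be clusters. We ask whether the scalar identity in (\ref{CF}) can replace that assumption.

\begin{Question}\label{Q}
Let $u_1,\dots,u_n$ be cluster variables, taken from arbitrary seeds, with $\det H_t(u)=\pm1$. Must they be the cluster of a seed?
\end{Question}

Since \cite{CL1}, statements (b) and (c) have been extended to Laurent phenomenon algebras \cite{DuL}, and (a) has been placed among a family of synchronicity theorems \cite{N2}. On the recognition of clusters, the closest results are these.

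(1) Cluster variables lie in one cluster as soon as each pair of them does, and pairs are detected by denominators \cite{CL2}.

(2) In an ordinary cluster algebra with a compatible Poisson bracket, two log-canonical cluster variables lie in a common cluster \cite{C}. This is a converse to the Poisson analogue of the \emph{first} identity in (\ref{CF}). It requires full rank, and imposes one condition for each pair of variables.

(3) Two ordinary cluster structures with the same set of cluster variables have the same clusters \cite{CL3}.

We show that the single determinant suffices. A cluster pattern is called coprime if, in each seed, no two exchange polynomials have a common factor. This is the condition introduced in \cite{BFZ}. It holds for all patterns of geometric type and full rank, and for many degenerate ones.

\begin{Theorem}\label{main}
In a coprime generalized cluster pattern of rank $n$, cluster variables $u_1,\dots,u_n$ form the cluster of a seed if and only if $\det H_t(u)=\pm1$.
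\end{Theorem}

Thus (b) and (c) remain true when ``cluster'' is weakened to ``set of $n$ cluster variables with determinant $\pm1$'', and (b) becomes an existence and uniqueness statement. Without coprimality the answer to Question \ref{Q} is negative in every rank $n\geq4$, even if both identities in (\ref{CF}) are assumed (Example \ref{ex}). For arbitrary coefficients, the criterion holds once the determinant is computed from $\mathbf g$-vectors and $F$-polynomials (Theorem \ref{graph}). We also treat tuples that are not assumed to consist of cluster variables. For subtraction-free prime elements of the upper cluster algebra, the determinant identity forces both the Laurent phenomenon and the first identity of (\ref{CF}) (Theorem \ref{laurent}).

Three ideas in the proof have earlier sources. Counting the degree of a volume-preserving map through its tropicalization was done for surfaces by Diller and Lin \cite{DL}. Deducing invertibility from birationality by excluding extra units goes back to Keller \cite{K}. Our description of the divisors of a cluster pattern follows the upper bounds of \cite{BFZ} and the work on class groups and valuations in \cite{GLS,CKQ,P}.

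Section 2 fixes notation and lists the results we quote. Section 3 studies tuples with determinant $\pm1$ and proves the Laurent phenomenon for them. Section 4 answers Question \ref{Q} and describes the exchange graph.

\section{Preliminaries}

Let $(\bP,\oplus,\cdot)$ be a semifield and $\bQ\bP$ the fraction field of the domain $\bZ\bP$. Let $\cF$ be a field of rational functions in $n$ variables over $\bQ\bP$. Fix a diagonal matrix $R=\operatorname{diag}(r_1,\dots,r_n)$ of positive integers. Fix a family $Z=(z_{k,m})_{0\le m\le r_k}$ in $\bP$ with $z_{k,m}=z_{k,r_k-m}$ and $z_{k,0}=1$. We write
\[
Z_k(w)=\sum_m z_{k,m}w^m,\qquad Z_k|_{\bP}(w)=\bigoplus_m z_{k,m}w^m,\qquad [a]_+=\max(a,0).
\]

\begin{Definition}[\cite{CS,N1}]
A \textbf{seed} $(X,Y,B)$ consists of free generators $X=(x_1,\dots,x_n)$ of $\cF$, a tuple $Y=(y_1,\dots,y_n)\in\bP^n$, and a skew-symmetrizable integer matrix $B=(b_{ij})$. Set $\hat y_k=y_k\prod_i x_i^{b_{ik}}$. The $k$-th \textbf{exchange polynomial} is
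\[
P_k=\Big(\prod_i x_i^{[-b_{ik}]_+}\Big)^{r_k}\frac{Z_k(\hat y_k)}{Z_k|_{\bP}(y_k)} .
\]
The \textbf{mutation} $\mu_k$ replaces $x_k$ by $x_k'=P_k/x_k$ and $y_k$ by $y_k^{-1}$, and it negates row and column $k$ of $B$. For $i,j\neq k$ it keeps $x_j$ and sets
\[
y_j'=y_j\,y_k^{r_k[b_{kj}]_+}Z_k|_{\bP}(y_k)^{-b_{kj}},\qquad
b_{ij}'=b_{ij}+r_k\big(b_{ik}[-b_{kj}]_++[b_{ik}]_+b_{kj}\big).
\]
A \textbf{generalized cluster pattern} $M$ is a family of seeds $(X_t,Y_t,B_t)$ indexed by the vertices of the $n$-regular tree, in which the two seeds on an edge labeled $k$ are related by $\mu_k$.
\end{Definition}

We write $\mu_kt$ for the neighbor of $t$ in direction $k$. The polynomial $P_k$ does not involve $x_k$, and it is the same at $t$ and $\mu_kt$. The elements $\hat y_j$ mutate by the rule
\begin{equation}\label{yhat}
\hat y_j'=\hat y_j\,\hat y_k^{\,r_k[b_{kj}]_+}Z_k(\hat y_k)^{-b_{kj}}\qquad (j\ne k).
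\end{equation}
The matrices $B_tR$ undergo ordinary matrix mutation. So the greatest common divisor $\rho_k$ of the $k$-th column of $B_tR$ does not depend on $t$. We call $k$ \textbf{isolated} if $\rho_k=0$.

The pattern has \textbf{geometric type} if $\bP$ is the tropical semifield on the formal variables $z_{k,m}$ $(0<m\le r_k/2)$ and further variables $w_1,\dots,w_h$, and each $y_{j;t}$ is a Laurent monomial in the $w_i$. The exponents of these monomials are the columns of an $h\times n$ matrix $C_t$. The coefficients are \textbf{principal} at $t$ if $C_t=I_n$. We denote by $M_{pr}$ the pattern with the same $R$ and $B_t$ as $M$ and with principal coefficients at a chosen vertex.

We quote the following facts. Numbers in \cite{CL1,CL2} refer to the arXiv versions.

\begin{Theorem}\label{known}
Let $M$ be a generalized cluster pattern.
\begin{enumerate}
\item[(i)] \cite[Theorem 2.5]{CS} Every cluster variable lies in $\bZ\bP[X_t^{\pm1}]$ for every $t$.
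\item[(ii)] \cite[Theorem 3.23]{N1} Let $M_{pr}$ be principal at $t$. Each of its cluster variables has the form $\mathsf X(x,y,z)=x^{\mathbf g}F(\hat y,z)$, with $\mathbf g\in\bZ^n$ and $F$ an integer polynomial. The variable of $M$ in the same position is $\mathsf X(X_t,Y_t,Z)$ divided by an element of $\bP$.
\item[(iii)] \cite[Theorems 3.5 and 4.23]{CL1} The identities (\ref{CF}) and the statements (a), (b), (c) hold.
\item[(iv)] \cite[Theorem 3.7]{CL2} Matching positions gives a bijection between the cluster variables of $M$ and those of $M_{pr}$, and it matches clusters with clusters.
\item[(v)] \cite[Section 4]{CL2} A cluster variable lies in a common cluster with $x_{k;t}$ if and only if no negative power of $x_{k;t}$ occurs in its expansion in $X_t$. If any two members of a set of cluster variables lie in a common cluster, then the whole set lies in one cluster.
\end{enumerate}
\end{Theorem}

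Let $K$ be an algebraic closure of $\bQ\bP$. Put $\cF_K=K(X_t)$ and $L_t=K[X_t^{\pm1}]$. If $k$ is not isolated, then $P_k$ factors over $K$ as
\begin{equation}\label{factor}
P_k=c\prod_{a=1}^{\rho_k}(m^+-\zeta_am^-),\qquad c,\zeta_a\in K^\times .
\end{equation}
Here $m^+$ and $m^-$ are coprime monomials, and the exponent of $m^+/m^-$ is the primitive vector in the direction of the $k$-th column of $B$. The factors in (\ref{factor}) are irreducible, but need not be distinct.

\begin{Definition}
The pattern $M$ is \textbf{coprime} if, in every seed, $P_j$ and $P_k$ have no common nonconstant factor for $j\neq k$.
\end{Definition}

\begin{Proposition}\label{coprime}
The pattern $M$ is coprime in each of the following cases.
\begin{enumerate}
\item[(i)] No $B_t$ has two proportional nonzero columns. This holds, for example, if $\det B_t\neq0$ for one $t$.
\item[(ii)] $M$ has geometric type and $\binom{B_t}{C_t}$ has rank $n$ for one $t$. This holds, for example, for $M_{pr}$.
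\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $P_j$ and $P_k$ share a factor at some vertex. By (\ref{factor}), the columns $b_j,b_k$ are nonzero and $pb_j=qb_k$ for some nonzero integers $p,q$. This proves (i), since the rank of $B_t$ is constant by (\ref{CF}).

On the zero set of the common factor, $\hat y_j$ and $\hat y_k$ are roots of $Z_j$ and $Z_k$. Hence $y_j^py_k^{-q}=\hat y_j^p\hat y_k^{-q}$ is algebraic over $\bQ(Z)$. In case (ii), the matrices $\binom{RB_t}{C_t}$ undergo ordinary mutation, which preserves rank \cite[Lemma 3.2]{BFZ}. So $y_j^py_k^{-q}$ is a nonconstant monomial in the $w_i$, a contradiction.
\end{proof}

\section{Unimodular tuples and related results}

A tuple $u$ of $n$ nonzero elements of $\cF_K$ is \textbf{unimodular} if $\det H_t(u)=\pm1$. This is independent of $t$, by (\ref{CF}) and the chain rule
\begin{equation}\label{chain}
H_t(u)=H_t(X_s)H_s(u).
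\end{equation}
An element is \textbf{subtraction-free} if it is a quotient of two nonzero polynomials in $X_t$ whose coefficients are nonnegative rational combinations of elements of $\bP$. Cluster variables are subtraction-free, so this notion too is independent of $t$.

\subsection{Birationality}

Fix a vertex $t_0$ and write $x=X_{t_0}$. For $\xi\in\bR^n$, let $\nu_\xi$ be the valuation of $\cF_K$ given on Laurent polynomials by
\[
\nu_\xi\Big(\sum f_mx^m\Big)=\min_{f_m\ne0}\langle m,\xi\rangle .
\]
Let $\Xi\subset\bR^n$ be the dense set of points whose coordinates are linearly independent over $\bQ$. The \textbf{tropicalization} of $f\in\cF_K^\times$ is the function $f^\tau\colon\Xi\to\bR$, $\xi\mapsto\nu_\xi(f)$. Note that $(fg)^\tau=f^\tau+g^\tau$.

\begin{Theorem}\label{birational}
Let $u$ be a unimodular tuple of subtraction-free elements. Then $T=(u_1^\tau,\dots,u_n^\tau)$ is a bijection $\Xi\to\Xi$, and $K(u)=\cF_K$.
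\end{Theorem}

\begin{proof}
\emph{Injectivity.} Write $u_j=f_j/g_j$ with $f_j,g_j$ as in the definition of subtraction-free, and define $T(\xi)=(\nu_\xi(u_j))_j$ on all of $\bR^n$. Choose a finite complete rational fan such that, on the interior of each maximal cone $\sigma$, every $f_j$ and $g_j$ has a single lowest monomial. Then $T(\xi)=V_\sigma^\top\xi$ on $\sigma$, where the $j$-th column of the integer matrix $V_\sigma$ is the leading exponent of $u_j$. Each point of $\Xi$ is interior to a maximal cone.

Send every element of $\bP$ to $1$. The $f_j$ and $g_j$ become polynomials with positive coefficients and unchanged supports, and the resulting tuple $\bar u$ is still unimodular. So
\[
\Phi\colon\bR^n\to\bR^n,\qquad \Phi(\xi)=-\log\bar u(e^{-\xi}),
\]
has constant Jacobian determinant $\pm1$, and $\Phi-T$ is bounded. Let $\xi$ be interior to $\sigma$. As $s\to+\infty$,
\begin{equation}\label{limit}
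\Phi(s\xi+\eta)-sT(\xi)\longrightarrow V_\sigma^\top\eta+\gamma_\sigma
\end{equation}
for a constant vector $\gamma_\sigma$. The convergence is uniform for bounded $\eta$, together with first derivatives in $\eta$. Hence $\det V_\sigma=\pm1$, and in particular $T(\Xi)\subseteq\Xi$.

It follows that $|T(\xi)|\geq c|\xi|$ for some $c>0$, so $\Phi$ is proper. A proper local diffeomorphism of $\bR^n$ is a covering map, hence a bijection. Suppose now that $\xi,\xi'\in\Xi$ and $T(\xi)=T(\xi')=a$. By (\ref{limit}) and the inverse function theorem, for large $s$ there are bounded $\eta_s,\eta_s'$ with
\[
\Phi(s\xi+\eta_s)=sa=\Phi(s\xi'+\eta'_s).
\]
Then $s(\xi-\xi')=\eta_s'-\eta_s$ is bounded, so $\xi=\xi'$.

\emph{Surjectivity.} The $u_j$ are algebraically independent, so the degree $N=[\cF_K:K(u)]$ is finite. Fix $a\in\Xi$ and order $\bQ^n$ by the values of $\langle\cdot,a\rangle$. Let $\mathcal H$ be the field of Hahn series $\sum c_qu^q$ over $K$ with well-ordered support in $\bQ^n$. Its valuation is $\nu(\sum c_qu^q)=\min_{c_q\neq0}\langle q,a\rangle$. This field contains $K(u)$ and is algebraically closed, since $K$ is algebraically closed and $\bQ^n$ is divisible. So there are exactly $N$ embeddings $\cF_K\to\mathcal H$ over $K(u)$.

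Choose one embedding, and let $c_iu^{q_i}$ be the leading term of $x_i$. The derivations $\theta_j=u_j\partial/\partial u_j$ act termwise on $\mathcal H$. They commute with the embedding, because a derivation extends uniquely to a finite separable extension. Thus $\theta_jx_i/x_i$ equals the $j$-th entry of $q_i$ plus terms of positive valuation. The elements $\theta_jx_i/x_i$ are the entries of $H_{t_0}(u)^{-1}$, so $\det(q_1,\dots,q_n)=\pm1$. Therefore $\xi=(\langle q_i,a\rangle)_i$ belongs to $\Xi$. Distinct monomials in $x$ then have distinct valuations, so $\nu$ restricts to $\nu_\xi$. This gives $T(\xi)=a$.

\emph{The degree.} By injectivity, all $N$ embeddings give the same $\xi$, and hence the same $q_i$. Let $V=V_\sigma$ for the cone containing $\xi$, and let $\kappa_j\prod_ix_i^{V_{ij}}$ be the leading term of $u_j$. Then $\kappa_j\prod_ic_i^{V_{ij}}=1$ for all $j$. As $V\in GL_n(\bZ)$, these equations determine the $c_i$.

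So if two embeddings send $x_i$ to $\mathsf x_i$ and $\tilde{\mathsf x}_i$, then $\tilde{\mathsf x}_i=\mathsf x_i(1+\varepsilon_i)$ with $\nu(\varepsilon_i)>0$. Suppose that the embeddings differ, so that $\delta=\min_i\nu(\varepsilon_i)$ is finite. Expanding $f_j$ and $g_j$ about their leading terms gives
\[
1=\frac{u_j(\tilde{\mathsf x})}{u_j(\mathsf x)}=1+\sum_iV_{ij}\varepsilon_i+(\text{terms of valuation}>\delta).
\]
Since $V$ is invertible, all $\varepsilon_i$ have valuation greater than $\delta$. This is absurd, so $N=1$.
\end{proof}

\begin{Corollary}\label{newton}
Let $u$ be as in Theorem \ref{birational}, for instance a cluster, and let $f=\sum f_mu^m$ be a nonzero element of $K[u^{\pm1}]$.
\begin{enumerate}
\item[(i)] $f^\tau(\xi)=\min_{f_m\neq0}\langle m,T(\xi)\rangle$ for all $\xi\in\Xi$.
\item[(ii)] If $f^\tau\geq0$, then $f\in K$.
\item[(iii)] If $f^\tau$ is a linear combination of the $u_j^\tau$, then $f$ has only one term.
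\end{enumerate}
\end{Corollary}

\begin{proof}
Since $T(\xi)\in\Xi$, distinct monomials in $u$ have distinct valuations, which proves (i). Since $T(\Xi)=\Xi$ is dense, (i) determines the support function of the Newton polytope of $f$. A polytope whose support function is linear is a point. If the support function has constant sign, the polytope is the origin.
\end{proof}

\subsection{Divisors of a coprime pattern}

For the rest of this section, $M$ is coprime and has no isolated index.

By a \textbf{prime} of a Laurent polynomial ring we mean the valuation defined by one of its irreducible elements. Let $\cD_t$ be the set of all primes of $L_t,L_{\mu_1t},\dots,L_{\mu_nt}$, viewed as valuations of $\cF_K$. For an irreducible factor $\ell$ of $P_{k;t}$, let $v_{k,\ell}$ be the prime of $L_{\mu_kt}$ defined by $\ell$. The rings $L_t$ and $L_{\mu_kt}$ become equal when $P_{k;t}$ is inverted. Hence $\cD_t$ consists of the primes of $L_t$ together with the $v_{k,\ell}$.

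The value $v_{k,\ell}(x_{k;t})$ is the multiplicity of $\ell$ in $P_{k;t}$, and $v_{k,\ell}(x_{i;t})=0$ for $i\ne k$. So the $v_{k,\ell}$ are exactly the members of $\cD_t$ that are positive on $x_{k;t}$. Moreover,
\begin{equation}\label{unit}
v_{j,\ell}(P_{k;t})=0\qquad(j\neq k).
\end{equation}
Indeed, if $b_{jk}\neq0$, then $P_{k;t}$ becomes a nonzero monomial when $x_{j;t}=0$. If $b_{jk}=0$, then $P_{k;t}$ does not involve $x_{j;t}$, and it is not divisible by $\ell$ because $M$ is coprime.

\begin{Lemma}\label{divisors}
The set $\cD=\cD_t$ does not depend on $t$.
\end{Lemma}

\begin{proof}
Let $t'=\mu_kt$. By symmetry it is enough to prove $\cD_t\subseteq\cD_{t'}$. For this we show that, for $j\neq k$, the valuation $v=v_{j,\ell}$ is a prime of $L_{\mu_jt'}$.

Write $x_i=x_{i;t}$. Let $x_k'$, $x_j'$ and $x_j''$ be the new variables at $t'$, $\mu_jt$ and $\mu_jt'$ respectively. We have $v(x_k')=0$ by (\ref{unit}). We claim that $v(x_j'')=0$ as well. If $b_{jk}=0$, then $x_j''=x_j'$ and the claim is clear.

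Suppose that $b_{jk}\ne0$, and put $L'=K[x_i^{\pm1}:i\neq j]$. Then $x_k'$ lies in $L'[x_j]$, and therefore so does $P_{j;t'}$. At $x_j=0$, the variable $x_k'$ becomes a unit of $L'$, and (\ref{yhat}) gives $\hat y_{j;t'}=\hat y_{j;t}$. So $P_{j;t'}$ becomes $eP_{j;t}$ for a unit $e$ of $L'$. Dividing by $x_j$, we obtain
\[
x_j''=e\,x_j'+g(x_j)\qquad\text{with } g\in L'[x_j].
\]
The image of $x_j''$ in $L_{\mu_jt}/(\ell)=(L'/(\ell))[x_j'^{\pm1}]$ is $ex_j'+g(0)$, which is nonzero. This proves the claim.

Let $A$ be the $K$-algebra generated by all cluster variables. By the Laurent phenomenon, $L_s$ is obtained from $A$ by inverting $X_s$, for every $s$. So the valuation ring $\cO_v$ is the localization of $A$ at a prime ideal. We have just seen that this ideal contains no variable of $X_{\mu_jt'}$. Hence the discrete valuation ring $\cO_v$ is a localization of $L_{\mu_jt'}$, as required.
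\end{proof}

Thus $\cD$ is the set of primes of all the rings $L_t$. The \textbf{upper cluster algebra} over $K$ is
\[
\cU=\bigcap_tL_t=\{f\in\cF_K: v(f)\geq0\text{ for all }v\in\cD\}.
\]
For $f\in\cF_K^\times$, let $\dv f=\sum_{v\in\cD}v(f)\,v$. This is a finite sum in the free abelian group $\bZ\cD$.

The algebra $\cU$ need not be factorial, and the divisor of a cluster variable may have several components. The next lemma says that tropicalization does not distinguish between these components.

\begin{Lemma}\label{tau}
There is a group homomorphism $\tau\colon\bZ\cD\to\bR^{\Xi}$ with the following properties.
\begin{enumerate}
\item[(i)] $\tau(\dv f)=f^\tau$ for all $f\in\cF_K^\times$.
\item[(ii)] For every $t$ and $k$, if $v(x_{k;t})>0$ then $\tau(v)=x_{k;t}^\tau/\rho_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $t$ and define $\tau_t(v_{k,\ell})=x_{k;t}^\tau/\rho_k$. For each prime of $L_t$, choose an irreducible element $f$ defining it, and define $\tau_t$ on that prime by the equation $\tau_t(\dv f)=f^\tau$. This equation also holds for $f\in K^\times$. It holds for $f=x_{k;t}$, since the multiplicities in (\ref{factor}) add up to $\rho_k$. These three kinds of elements generate $\cF_K^\times$. So $\tau_t$ satisfies (i), and it satisfies (ii) at the vertex $t$. It is clearly the only homomorphism that does so.

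It remains to show that $\tau_t$ satisfies (ii) at $t'=\mu_kt$, for then $\tau_t=\tau_{t'}$. Only the new variable $x_k'$ needs attention. If $v(x_k')>0$, then $v$ is the prime of $L_t$ defined by a factor $\ell=m^+-\zeta m^-$ of $P_k$. By (\ref{unit}), $\dv\ell=v+v_{k,\ell}$. By Corollary \ref{newton}(i), all factors in (\ref{factor}) have the same tropicalization, so $\ell^\tau=P_k^\tau/\rho_k$. Therefore
\[
\tau_t(v)=\ell^\tau-\tau_t(v_{k,\ell})=\frac{P_k^\tau-x_k^\tau}{\rho_k}=\frac{(x_k')^\tau}{\rho_k}. \qedhere
\]
\end{proof}

\subsection{The Laurent phenomenon for unimodular tuples}

\begin{Theorem}\label{laurent}
Let $M$ be coprime without isolated indices. Let $u$ be a unimodular tuple in which each $u_j$ is either a cluster variable or a subtraction-free prime element of $\cU$. Put
\[
\cD^\circ=\{v\in\cD: v(u_1)=\dots=v(u_n)=0\}.
\]
\begin{enumerate}
\item[(i)] $\cD^\circ$ is the set of all primes of $K[u^{\pm1}]$. In particular, $\cU\subseteq K[u^{\pm1}]$.
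\item[(ii)] There is a skew-symmetric matrix $\Lambda$ with constant entries such that
\[
H_t(u)\,\Lambda\, H_t(u)^\top=B_tS^{-1}\qquad\text{for all }t.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $v\in\cD^\circ$, and choose $t$ such that $v$ is a prime of $L_t$. The map
\[
u\colon\operatorname{Spec}L_t\dashrightarrow\operatorname{Spec}K[u^{\pm1}]
\]
is defined at the generic point of the divisor $v$. Its Jacobian determinant is $\pm\prod_j u_j/\prod_i x_{i;t}$, which is a unit there. So the map is \'etale at that point, and sends it to the generic point of a prime divisor $E$. The ring $\cO_v$ dominates $\cO_E$. Both are discrete valuation rings of the same field, by Theorem \ref{birational}, so they are equal. Thus $v$ is a prime of $K[u^{\pm1}]$.

Next, we claim that if $v\in\cD$ and $v(u_j)>0$, then $\tau(v)$ is a multiple of $u_j^\tau$. For a cluster variable this is Lemma \ref{tau}(ii). Let $u_j$ be a prime element. The ring $\cO_v$ is the localization of $\cU$ at a prime ideal of height one. This ideal contains $u_j\cU$ and so equals it. Hence $\dv u_j=v$, and Lemma \ref{tau}(i) proves the claim.

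Suppose now that an irreducible element $f$ of $K[u^{\pm1}]$ defines a prime outside $\cD^\circ$. By the first paragraph, $v(f)=0$ for all $v\in\cD^\circ$. By the claim, $f^\tau=\tau(\dv f)$ is a linear combination of the $u_j^\tau$. Then $f$ is a monomial by Corollary \ref{newton}(iii), which contradicts its irreducibility.

(ii) By (\ref{CF}) and (\ref{chain}), the skew-symmetric matrix
\[
\Lambda=H_t(u)^{-1}B_tS^{-1}\big(H_t(u)^{\top}\big)^{-1}
\]
is independent of $t$. As $\det H_t(u)=\pm1$, its entries are polynomials in the entries of $H_t(u)$. They therefore lie in $L_t[u^{-1}]$ for every $t$, and so in $K[u^{\pm1}]$ by (i). The operators $x_i\partial/\partial x_i$ do not decrease $\nu_\xi$. Taking $t=t_0$, we see that every nonzero entry of $\Lambda$ has nonnegative tropicalization. It is constant by Corollary \ref{newton}(ii).
\end{proof}

\begin{Remark}
The condition on the $u_j$ cannot be weakened to being subtraction-free elements of $\cU$. The tuple $u=(x_1(1+x_2),x_2,\dots,x_n)$ is unimodular, but $x_1\notin K[u^{\pm1}]$.
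\end{Remark}

\section{Answer to Question \ref{Q} for generalized cluster algebras}

\subsection{The coprime case}

To pass from Theorem \ref{laurent} to the compatibility of two variables, we rescale one coefficient and show that the variables $u_j$ change only by scalars.

\begin{proof}[Proof of Theorem \ref{main}]
A cluster is unimodular by (\ref{CF}). Conversely, let $u$ be a unimodular tuple of cluster variables. Its entries are distinct.

Suppose that $k$ is isolated. Then $x_kx_k'$ is constant, and no cluster variable other than $x_k$ and $x_k'$ depends on $x_k$. Since $H_t(u)$ is invertible, exactly one of $x_k,x_k'$ occurs in $u$. Deleting it, and deleting the index $k$, gives the same problem in smaller rank. So we may assume that there is no isolated index.

By Theorem \ref{known}(v), it suffices to show that any two entries $u_i,u_j$ lie in a common cluster. Choose $t$ and $k$ with $u_i=x_{k;t}$. Let $M_{pr}$ be principal at $t$, and let $\mathsf X(x,y,z)$ be its variable in the position of $u_j$. By Theorem \ref{known}(ii), $u_j=\mathsf X(X_t,Y_t,Z)/p$ for some $p\in\bP$. For a rational number $\lambda>0$, define
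\[
u_j^{(\lambda)}=\mathsf X(X_t;\;y_{1;t},\dots,\lambda y_{k;t},\dots,y_{n;t};\;Z)/p\ \in L_t .
\]

For each $l$, expand $\mathsf X=\sum_ma_{l,m}x_l^m$ in powers of $x_l$. The Laurent phenomenon for $M_{pr}$ at $\mu_lt$ says that
\begin{equation}\label{divisible}
Z_l(\hat y_l)^d\ \text{ divides }\ a_{l,-d}\quad\text{for all }d>0,
\end{equation}
in the ring of integer Laurent polynomials in $y$, $z$ and the variables of $x$ other than $x_l$. This divisibility survives the substitution that defines $u_j^{(\lambda)}$. For $l\neq k$, the substitution sends $Z_l(\hat y_l)$ to $P_{l;t}$ times a unit not involving $x_{l;t}$. Hence
\begin{equation}\label{member}
u_j^{(\lambda)}\in L_{\mu_lt}\qquad\text{for all }l\neq k .
\end{equation}

Put $\psi=u_j^{(\lambda)}/u_j$ and let $v\in\cD^\circ$. Since $v(x_{k;t})=0$, Lemma \ref{divisors} shows that $v$ is a prime of $L_t$, or of $L_{\mu_lt}$ for some $l\neq k$. So $v(\psi)\geq0$ by (\ref{member}). Theorem \ref{laurent}(i) now gives $\psi\in K[u^{\pm1}]$.

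The function $\mathsf X$ is a quotient of two polynomials in $x,y,z$ with nonnegative coefficients. After the substitution, the sets of monomials in $X_t$ occurring in these two polynomials do not depend on $\lambda$. So $\psi^\tau=0$, by Corollary \ref{newton}(i) applied to $X_t$. Then Corollary \ref{newton}(ii), applied to $u$, gives $\psi\in K^\times$. Thus $u_j^{(\lambda)}$ is a nonzero scalar multiple of $u_j$ for every $\lambda$.

Suppose that $x_{k;t}^{-d}$ has a nonzero coefficient $a$ in $u_j$ for some $d>0$. Its coefficient in $u_j^{(\lambda)}$ is then a nonzero scalar multiple of $a$. By (\ref{divisible}) with $l=k$, the Laurent polynomial $a$ is divisible by $Z_k(\lambda\hat y_{k;t})$ for every rational $\lambda>0$. Since $k$ is not isolated, $\hat y_{k;t}$ is a nonconstant monomial. As $\lambda$ varies, we obtain infinitely many pairwise non-associate irreducible factors of $a$, which is impossible.

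So no negative power of $x_{k;t}=u_i$ occurs in $u_j$. By Theorem \ref{known}(v), $u_i$ and $u_j$ lie in a common cluster.
\end{proof}

The theorem allows us to compare different cluster structures that share only some of their variables.

\begin{Corollary}
Let $M$ and $M'$ be generalized cluster patterns in $\cF$ over $\bP$, possibly with different exchange matrices and different data $(R,Z)$. Assume that $M$ is coprime and that the two patterns have a cluster in common. Then every cluster of $M'$ that consists of cluster variables of $M$ is a cluster of $M$.
\end{Corollary}

\begin{proof}
By (\ref{CF}) for $M'$, such a cluster is unimodular with respect to the common cluster. Now apply Theorem \ref{main} to $M$.
\end{proof}

\subsection{Arbitrary coefficients and the exchange graph}

We first show that Theorem \ref{main} fails without coprimality.

\begin{Example}\label{ex}
Take the trivial semifield, $R=I_4$, and
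\[
B=\begin{pmatrix}0&-2&0&2\\1&0&-1&0\\0&2&0&-2\\-1&0&1&0\end{pmatrix},\qquad S=\operatorname{diag}(1,2,1,2).
\]
Here $P_1=P_3=x_2+x_4$. Mutating at $1$ and $3$ gives the variables $x_1'=(x_2+x_4)/x_1$ and $x_3'=(x_2+x_4)/x_3$, and the matrix $-B$. Mutating further at $2$ and $4$ gives the cluster variables
\[
u_2=\frac{(x_2+x_4)^2(x_1^2+x_3^2)}{x_1^2x_3^2\,x_2},\qquad
u_4=\frac{(x_2+x_4)^2(x_1^2+x_3^2)}{x_1^2x_3^2\,x_4}.
\]
Let $u=(x_1,u_2,x_3,u_4)$, $p=x_2/(x_2+x_4)$ and $q=1-p$. The first and third columns of $H=H_{t_0}(u)$ are the unit vectors $e_1$ and $e_3$, so
\[
\det H=\det\begin{pmatrix}2p-1&2p\\2q&2q-1\end{pmatrix}=1-2(p+q)=-1 .
\]
But $x_1$ occurs in the denominator of $u_2$. By Theorem \ref{known}(v), $u$ is not a cluster.

The tuple satisfies the first identity of (\ref{CF}) too. Put $\alpha=e_1-e_3$ and $\beta=e_2-e_4$, so that $BS^{-1}=\beta\alpha^\top-\alpha\beta^\top$. From $u_1/u_3=x_1/x_3$ and $u_2/u_4=x_4/x_2$ we get $H\alpha=\alpha$ and $H\beta=-\beta$. Hence $H(-B)S^{-1}H^\top=BS^{-1}$. Adding isolated indices gives a counterexample in every rank $n\geq4$.
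\end{Example}

For an arbitrary pattern $M$, the remedy is to compute the determinant in $M_{pr}$. Fix $t_0$. By Theorem \ref{known}(ii) and (iv), a cluster variable $u_j$ of $M$ has a $\mathbf g$-vector $\mathbf g_j$ and an $F$-polynomial $F_j(y,z)$ with respect to $t_0$. For $n$ cluster variables, define
\[
\Delta(u)=\det\big(G+B_{t_0}\Theta\big)\in\bQ(y,z),\qquad
G=(\mathbf g_1,\dots,\mathbf g_n),\quad
\Theta=\Big(\frac{y_k}{F_j}\frac{\partial F_j}{\partial y_k}\Big)_{k,j=1}^n .
\]
Reordering $u$ changes only the sign of $\Delta(u)$.

\begin{Theorem}\label{graph}
Let $M$ be any generalized cluster pattern of rank $n$, with coefficients in any semifield.
\begin{enumerate}
\item[(i)] A set $u$ of $n$ cluster variables is the cluster of a seed if and only if $\Delta(u)=\pm1$. This seed is unique up to relabeling.
\item[(ii)] The exchange graph of $M$ is the graph whose vertices are the sets $u$ of $n$ cluster variables with $\Delta(u)=\pm1$, two of them being adjacent when they share $n-1$ elements.
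\end{enumerate}
If $M$ is coprime, then $\Delta(u)$ may be replaced by $\det H_t(u)$ in both statements.
\end{Theorem}

\begin{proof}
Let $u^{pr}$ be the corresponding tuple in $M_{pr}$, so that $u_j^{pr}=x^{\mathbf g_j}F_j(\hat y,z)$. Differentiating gives
\[
H_{t_0}(u^{pr})=G+B_{t_0}\Theta(\hat y,z).
\]
In $M_{pr}$, the elements $\hat y_1,\dots,\hat y_n$ are algebraically independent over $\bQ(z)$. So $u^{pr}$ is unimodular if and only if $\Delta(u)=\pm1$. The pattern $M_{pr}$ is coprime by Proposition \ref{coprime}. By Theorem \ref{main} and Theorem \ref{known}(iv), $\Delta(u)=\pm1$ holds exactly when $u$ is a cluster. The uniqueness in (i) and the description of the edges in (ii) are statements (b) and (c). The last assertion is Theorem \ref{main}.
\end{proof}

\begin{Remark}
Two questions remain open. We do not know whether, in a coprime pattern, $n$ cluster variables can have a constant determinant other than $0$ and $\pm1$. This does happen without coprimality: replacing the entries $\pm2$ by $\pm m$ in Example \ref{ex} gives the determinant $1-m$. Also, we have not determined which non-coprime patterns satisfy the conclusion of Theorem \ref{main}.
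\end{Remark}

\end{document}
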